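\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Sym}{\mathrm{Sym}}
\allowdisplaybreaks

\begin{document}

\title[The second moment with prime conductors]{A short proof of the second
moment formula for Dirichlet $L$--functions with prime conductors over function
fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Bui and Florea for the mean
square of $L(1/2,\chi_P)$ over monic irreducible $P\in\mathbb{F}_q[t]$ of degree
$2g+1$, and reduce its error term from $O_\varepsilon(g^{3/2+\varepsilon})$ to
$O(g)$. The proof uses only the functional equation and the Weil bound. By a
separate argument, we also simplify their evaluation of the mean central
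derivative for prime twists of a non-isotrivial elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the mean square of the central values $L(1/2,\chi_P)$, where
$P$ runs through the set $\mathcal{P}_{2g+1}$ of monic irreducible polynomials of
degree $2g+1$ in $\mathbb{F}_q[t]$.

The term of order $g^3$ in this moment is due to Andrade and Keating \cite{AK}.
Bui and Florea \cite[Theorem 1.1]{BF} found the term of order $g^2$, with an error
$O_\varepsilon(g^{3/2+\varepsilon})$. We prove their theorem in the following
sharper form.

\begin{theorem}\label{main}
Let $q$ be an odd prime power and $g\geq1$. Then
\[
\frac{1}{|\mathcal{P}_{2g+1}|}\sum_{P\in\mathcal{P}_{2g+1}}
L\big(\tfrac12,\chi_P\big)^2
=\frac{g^3}{3\zeta_q(2)}+g^2\Big(\frac32+\frac1{2q}\Big)+O(g),
\]
and the error term is at most $67g$ in absolute value.
\end{theorem}

We also give a new proof of the companion result \cite[Theorem 1.2]{BF}. The
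notation is explained in Section \ref{background}.

\begin{theorem}\label{elliptic}
Suppose that $(q,6)=1$, and fix an elliptic curve $E/\mathbb{F}_q(t)$ with
non-constant $j$--invariant. As $g\to\infty$,
\begin{align*}
&\frac{1}{|\mathcal{P}_{2g+1}|}\sum_{P\in\mathcal{P}_{2g+1}}
\epsilon^-L'\big(E\otimes\chi_P,\tfrac12\big)\\
&\qquad=2(\log q)\big(\mathcal{A}_E(1;1)
-\epsilon_{2g+1}\epsilon(E)\mathcal{A}_E(M;1)\big)L(\Sym^2E,1)\,g\\
&\qquad\qquad+O\big(g^{1/4}(\log g)^3\big).
\end{align*}
\end{theorem}

The condition on the $j$--invariant is not stated in \cite{BF}. It ensures that
the symmetric square $L$--function has no poles, a fact which is used there too.

Over the rationals, the first moment with prime conductors goes back to Jutila
\cite{J}. The leading term of the second moment was obtained by Baluyot and Pratt
\cite{BP} under GRH, and recently by Li \cite{L} unconditionally. These two papers
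truncate the approximate functional equation for $L(1/2,\chi_p)$, and must then
estimate the effect of the truncation.

Over function fields, both \cite{AK} and \cite{BF} start from the approximate
functional equation for $L(1/2,\chi_P)^2$, in which the Weil bound controls the
non-square terms only up to $O(g^2)$. To get past this, Bui and Florea cut off the
tail of the sum and write it as a contour integral. They evaluate one arc using
trigonometric sums from \cite{F}, and bound the other by adapting Soundararajan's
method for upper bounds on moments \cite{S}. The same scheme, with the same
exponent $3/2+\varepsilon$, is followed by Gao and Zhao \cite{GZ} for the twisted
second moment and by MacMillan \cite{M} for a mixed moment.

Our observation is that no truncation is needed if one squares the approximate
functional equation for $L(1/2,\chi_P)$ itself. In either expansion, the products
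$f_1f_2$ with $\deg(f_1)=i$ and $\deg(f_2)=j$ give an error
$O(gq^{(i+j)/2-g})$. In \cite{AK,BF} the pair $(i,j)$ ranges over the triangle
$i+j\leq2g$, which has $2g+1$ points on the line $i+j=2g$. For us it ranges over
the square $i,j\leq g$, which meets that line in one point, so the errors add up
to $O(g)$. If we first sum out the square factors of $f_1$ and $f_2$, the main
term becomes a sum of consecutive squares. The two inputs are the ones Andrade and
Keating used for the first moment, and the weight in Lemma \ref{afe} can also be
seen in the twisted first moment of \cite[Proposition 1.2]{GZ}. The whole proof of
Theorem \ref{main} is in Sections \ref{lemmas} and \ref{proofmain}.

For Theorem \ref{elliptic} we keep the truncation and the main term computation of
\cite{BF}, but we replace Soundararajan's method by Parseval's identity for the
square root of the $L$--function. The use of fractional powers under the Riemann
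hypothesis is in the spirit of Heath-Brown \cite{HB}, and the pointwise bound
behind Lemma \ref{parseval} is familiar from the Erd\H{o}s--Lax inequality for
polynomials.

\section{Background}\label{background}

Throughout, $q$ is an odd prime power and $g\geq1$. We write $\mathcal{M}$,
$\mathcal{H}$ and $\mathcal{P}$ for the monic, the monic square-free and the monic
irreducible polynomials in $\mathbb{F}_q[t]$, with a subscript to restrict the
degree, and we put $|f|=q^{\deg(f)}$. We have $|\mathcal{M}_n|=q^n$, so that
$\zeta_q(s)=\sum_{f\in\mathcal{M}}|f|^{-s}$ satisfies $1/\zeta_q(2)=1-1/q$. Recall
also \cite[Chapter 2]{Ro} that
\begin{equation}\label{counts}
\sum_{k\mid n}k|\mathcal{P}_k|=q^n,\qquad
\frac{|\mathcal{H}_n|}{q^n}=
\begin{cases}1&\text{if }n=0,1,\\ 1-1/q&\text{if }n\geq2.\end{cases}
\end{equation}
Averages over the family are denoted by
\[
\langle X\rangle=\frac1{|\mathcal{P}_{2g+1}|}\sum_{P\in\mathcal{P}_{2g+1}}X(P).
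\]

For $P\in\mathcal{P}_{2g+1}$, let $\chi_P(f)=\big(\frac Pf\big)$ be the Jacobi
symbol. With $u=q^{-s}$, set
\[
L(s,\chi_P)=\mathcal{L}(u,\chi_P)=\sum_{f\in\mathcal{M}}\chi_P(f)u^{\deg(f)}.
\]
This is the numerator of the zeta-function of the curve $y^2=P(t)$. It is
therefore a polynomial in $u$ of degree $2g$, and
\begin{equation}\label{fe}
\mathcal{L}(u,\chi_P)=(qu^2)^g\mathcal{L}\Big(\frac1{qu},\chi_P\Big).
\end{equation}

\medskip
\emph{The rest of this section is needed only for Theorem \ref{elliptic}.} Let $E$
be as in that theorem, let $\Delta\in\mathbb{F}_q[t]$ be its minimal discriminant,
and let $M$ be the product of its finite primes of multiplicative reduction. Its
normalized coefficients are given by
\[
\sum_{f\in\mathcal{M}}\lambda(f)u^{\deg(f)}
=\prod_{Q\in\mathcal{P}}\big(1-\alpha_Qu^{\deg(Q)}\big)^{-1}
\big(1-\beta_Qu^{\deg(Q)}\big)^{-1},
\]
where $|\alpha_Q|=1$ and $\beta_Q=\overline{\alpha_Q}$ for $Q\nmid\Delta$, while
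$\alpha_Q\in[-1,1]$ and $\beta_Q=0$ for $Q\mid\Delta$. Take $g$ so large that no
$P\in\mathcal{P}_{2g+1}$ divides $\Delta$, and put
\[
L(E\otimes\chi_P,s)=\mathcal{L}(E\otimes\chi_P,u)
=\sum_{f\in\mathcal{M}}\lambda(f)\chi_P(f)u^{\deg(f)}.
\]
The Euler factor $\mathcal{L}_\infty(u)$ of the twist at infinity is the
reciprocal of a polynomial of degree at most $2$ with no zeros in $|u|<1$. It is
independent of $P$ and $g$, because $P/t$ is a square in $\mathbb{F}_q((1/t))$.

We use two standard consequences of the work of Grothendieck and Deligne \cite{D}.
See \cite{BH} for the degree and the sign in (a).
\begin{enumerate}
\item[(a)] The product
$\mathcal{L}^*(u)=\mathcal{L}_\infty(u)\mathcal{L}(E\otimes\chi_P,u)$ is a
polynomial whose degree $m=4g+O(1)$ is the same for all
$P\in\mathcal{P}_{2g+1}$. Its zeros lie on $|u|=q^{-1/2}$, and
\[
\mathcal{L}^*(u)=\epsilon(\sqrt q\,u)^m\mathcal{L}^*\Big(\frac1{qu}\Big),
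\qquad\epsilon=\epsilon_{2g+1}\epsilon(E)\chi_P(M).
\]
Here $\epsilon(E)$ is the root number of $E$, and the sign $\epsilon_{2g+1}$
depends on $P$ only through its degree. We write $\epsilon^-=(1-\epsilon)/2$.
\item[(b)] The function $L(\Sym^2E,s)=\mathcal{L}(\Sym^2E,u)$, with local
parameters $\alpha_Q^2,1,\beta_Q^2$ at $Q\nmid\Delta$, is a polynomial in $u$ with
no zeros in $|u|<q^{-1/2}$.
\end{enumerate}
The logarithmic derivative in (b), together with \eqref{counts}, gives
\begin{equation}\label{rankin}
\sum_{Q\in\mathcal{P}_n}\frac{\lambda(Q)^2}{|Q|}=\frac1n+O(q^{-n/2}).
\end{equation}
For $N\in\{1,M\}$, define $\delta_N(n)$ and $\mathcal{A}_E(N;u)$ by
\[
\sum_{n\geq0}\delta_N(n)u^n
=\sum_{\substack{f\in\mathcal{M}\\Nf=\square}}
\frac{\lambda(f)u^{\deg(f)}}{\sqrt{|f|}}
=\mathcal{A}_E(N;u)\,\mathcal{L}\Big(\Sym^2E,\frac{u^2}q\Big).
\]
The Euler factor of $\mathcal{A}_E(N;u)$ at $Q\nmid\Delta$ is
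$1-u^{4\deg(Q)}/|Q|^2$, and the right side is holomorphic for $|u|<q^{1/4}$. Hence
\begin{equation}\label{delta}
\delta_N(n)\ll q^{-n/5},\qquad
\sum_{n\geq0}\delta_N(n)=\mathcal{A}_E(N;1)L(\Sym^2E,1).
\end{equation}

\section{Preliminary Lemmas}\label{lemmas}

We need two lemmas. The first is the approximate functional equation, written as a
sum over square-free polynomials.

\begin{lemma}\label{afe}
Every $P\in\mathcal{P}_{2g+1}$ satisfies
\[
L\big(\tfrac12,\chi_P\big)
=\sum_{d\in\mathcal{H}_{\leq g}}\big(g+1-\deg(d)\big)\frac{\chi_P(d)}{\sqrt{|d|}}.
\]
\end{lemma}

\begin{proof}
Put $a_{-1}=0$ and, for $n\geq0$,
\[
a_n=\sum_{f\in\mathcal{M}_n}\frac{\chi_P(f)}{\sqrt{|f|}},\qquad
s_n=\sum_{d\in\mathcal{H}_n}\frac{\chi_P(d)}{\sqrt{|d|}}.
\]
Let $n\leq g$. Each $f\in\mathcal{M}_n$ is uniquely $dl^2$ with $d\in\mathcal{H}$
and $l\in\mathcal{M}$, and $\chi_P(l^2)=1$ since $\deg(l)<\deg(P)$. As
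$\sum_{l\in\mathcal{M}_j}1/|l|=1$ for every $j$, we get
$a_n=s_n+s_{n-2}+s_{n-4}+\cdots$, and so $a_n+a_{n-1}=s_0+s_1+\dots+s_n$. By
\eqref{fe} we have $a_{2g-n}=a_n$. Therefore
\[
L\big(\tfrac12,\chi_P\big)=\sum_{n=0}^{2g}a_n=\sum_{n=0}^{g}(a_n+a_{n-1})
=\sum_{k=0}^g(g+1-k)s_k.\qedhere
\]
\end{proof}

The second is the usual Weil bound (see \cite[(2.5)]{Ru}). We recall its deduction
from the Riemann hypothesis for curves in order to have an explicit constant.

\begin{lemma}\label{weil}
If $f\in\mathcal{M}$ is not a square, then
$|\langle\chi_P(f)\rangle|\leq q^{-g}\deg(f)$.
\end{lemma}

\begin{proof}
The character $\psi=\big(\frac{\cdot}f\big)$ modulo $f$ is non-principal. By
Weil's theorem \cite[Chapters 4 and 9]{Ro}, its $L$--function is a product of at
most $\deg(f)-1$ factors $1-\gamma u$ with $|\gamma|\leq\sqrt q$. Let $n=2g+1$.
Comparing coefficients in the logarithmic derivative gives
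\[
\bigg|\sum_{k\mid n}k\sum_{Q\in\mathcal{P}_k}\psi(Q)^{n/k}\bigg|
\leq\big(\deg(f)-1\big)q^{n/2}.
\]
Since $n\geq3$ is odd, the terms with $k<n$, here and in \eqref{counts},
contribute at most $\sum_{k\leq n/3}q^k\leq\frac32q^{n/3}\leq q^{n/2}$. Thus
\[
|\langle\chi_P(f)\rangle|\leq\frac{q^{n/2}\deg(f)}{q^n-q^{n/2}}
=\frac{\deg(f)}{q^{g+1/2}-1}\leq q^{-g}\deg(f).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Squaring the identity of Lemma \ref{afe} and averaging, we get
\[
\Big\langle L\big(\tfrac12,\chi_P\big)^2\Big\rangle
=\sum_{d_1,d_2\in\mathcal{H}_{\leq g}}
\frac{(g+1-\deg(d_1))(g+1-\deg(d_2))}{\sqrt{|d_1d_2|}}
\langle\chi_P(d_1d_2)\rangle.
\]

If $d_1=d_2$, then $\chi_P(d_1d_2)=1$ for all $P$. By \eqref{counts}, these terms
contribute exactly
\begin{align}
\sum_{k=0}^g(g+1-k)^2\frac{|\mathcal{H}_k|}{q^k}
&=\sum_{j=1}^{g+1}j^2-\frac1q\sum_{j=1}^{g-1}j^2\label{diagonal}\\
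&=\frac{g^3}{3\zeta_q(2)}+g^2\Big(\frac32+\frac1{2q}\Big)
+g\Big(\frac{13}6-\frac1{6q}\Big)+1.\nonumber
\end{align}

If $d_1\neq d_2$, then $d_1d_2$ is a non-square of degree at most $2g$. By Lemma
\ref{weil}, these terms contribute in absolute value at most
\[
2gq^{-g}\bigg(\sum_{k=0}^g(g+1-k)q^{k/2}\bigg)^2
\leq2g\bigg(\sum_{j=0}^\infty\frac{j+1}{q^{j/2}}\bigg)^2
=\frac{2g}{(1-q^{-1/2})^4},
\]
which is less than $63g$ because $q\geq3$. Since $63g+13g/6+1\leq67g$, the theorem
is proved.\qed

\section{Upper bounds}\label{upper}

We turn to Theorem \ref{elliptic}. In this section and the next, $g$ is large and
implied constants may depend on $q$ and $E$. Our aim is to bound the middle
coefficients of the twisted $L$--function on average. The first lemma lets us
control the late coefficients of its square root by the early ones.

\begin{lemma}\label{parseval}
Let $F$ be a polynomial of degree at most $4\kappa$ with $F(0)=1$ and no zeros in
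$|u|<1$, and write $F(u)^{1/2}=\sum_{j\geq0}b_ju^j$ in that disc. Then
\[
\sum_{j>\kappa}(j-\kappa)|b_j|^2\leq\kappa\sum_{j\leq\kappa}|b_j|^2.
\]
\end{lemma}

\begin{proof}
Write $F(u)=\prod_\gamma(1-\gamma u)$ with $|\gamma|\leq1$, and let $B=F^{1/2}$.
Since $\Re\big(z/(z-1)\big)\leq1/2$ for $|z|<1$, we have
\[
\Re\frac{uB'(u)}{B(u)}=\frac12\sum_\gamma\Re\frac{\gamma u}{\gamma u-1}\leq\kappa
\qquad(|u|<1).
\]
Multiply by $|B(u)|^2$ and average over $|u|=r<1$. Parseval's identity gives
$\sum_j(j-\kappa)|b_j|^2r^{2j}\leq0$. Now move the terms with $j\leq\kappa$ to the
right and let $r\to1$.
\end{proof}

By (a), the lemma applies to
\[
F_P(u)=\mathcal{L}\Big(E\otimes\chi_P,\frac u{\sqrt q}\Big)=\sum_{n\geq0}c_nu^n,
\qquad\kappa=\Big\lceil\frac{m+2}4\Big\rceil=g+O(1).
\]
In this case $b_n=q^{-n/2}\sum_{f\in\mathcal{M}_n}\rho(f)\chi_P(f)$, where $\rho$
is the real multiplicative function defined by
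\[
\sum_{j\geq0}\rho(Q^j)z^j=(1-\alpha_Qz)^{-1/2}(1-\beta_Qz)^{-1/2}.
\]
Comparison with $(1-z)^{-1}$ shows that $|\rho|\leq1$. For $Q\nmid\Delta$ we have
$\rho(Q)=\frac12\lambda(Q)$ and $\rho(Q^2)=\frac38\lambda(Q)^2-\frac12$.

\begin{lemma}\label{meansquare}
For $0\leq n\leq2g$ we have
$\langle b_n^2\rangle\ll(n+1)^{-3/4}(1+gq^{n-g})$.
\end{lemma}

\begin{proof}
Expand $b_n^2$ as a sum over $f_1,f_2\in\mathcal{M}_n$. The pairs with
$f_1f_2=\square$ contribute the coefficient of $x^ny^n$ in
\[
G(x,y)=\sum_{f_1f_2=\square}\frac{\rho(f_1)\rho(f_2)}{\sqrt{|f_1f_2|}}
x^{\deg(f_1)}y^{\deg(f_2)}.
\]
For $|x|,|y|<q^{1/5}$, the Euler factor of $G$ at $Q\in\mathcal{P}_k$ is
\[
\exp\bigg(\frac{\rho(Q)^2(xy)^k+\rho(Q^2)(x^{2k}+y^{2k})}{|Q|}\bigg)
\Big(1+O\big(|Q|^{-6/5}\big)\Big).
\]
So by \eqref{counts} and \eqref{rankin},
\[
G(x,y)=(1-xy)^{-1/4}(1-x^2)^{1/8}(1-y^2)^{1/8}H(x,y),
\]
with $H$ holomorphic for $|x|,|y|<q^{1/5}$. The coefficients of $H$ decay
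exponentially, and the coefficient of $x^j$ in $(1-x^2)^{1/8}$ is
$O((j+1)^{-9/8})$. Hence the coefficient of $x^jy^j$ in the product of the last
three factors is $O((j+1)^{-9/4})$, and that of $x^ny^n$ in $G$ is
\[
\ll\sum_{j=0}^n(n-j+1)^{-3/4}(j+1)^{-9/4}\ll(n+1)^{-3/4}.
\]

In the same way, $\sum_f\rho(f)^2z^{\deg(f)}/|f|$ is $(1-z)^{-1/4}$ times a
function holomorphic for $|z|<q^{2/5}$, so
$\sum_{f\in\mathcal{M}_n}\rho(f)^2\ll q^n(n+1)^{-3/4}$. By Lemma \ref{weil} and
Cauchy--Schwarz, the pairs with $f_1f_2\neq\square$ contribute at most
\[
2nq^{-g-n}\bigg(\sum_{f\in\mathcal{M}_n}|\rho(f)|\bigg)^2
\leq2nq^{-g}\sum_{f\in\mathcal{M}_n}\rho(f)^2
\ll gq^{n-g}(n+1)^{-3/4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{middle}
Let $h=\log_qg$. If $2g-6h<n\leq m/2$, then
$\langle|c_n|\rangle\ll g^{1/4}\log g$.
\end{proposition}

\begin{proof}
We have $|c_n|\leq2\sum_{n/2\leq j\leq n}|b_jb_{n-j}|$. There are $O(h)$ terms
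with $j\leq\kappa+h$. In each of them $j$ and $n-j$ are $g+O(h)$, so
Cauchy--Schwarz and Lemma \ref{meansquare} give
\[
\langle|b_jb_{n-j}|\rangle^2
\ll g^{-3/2}\big(1+gq^{j-g}+g^2q^{n-2g}\big)\ll g^{1/2}.
\]
These terms therefore contribute $O(g^{1/4}\log g)$.

If $j>\kappa+h$, then $n-j<\kappa-h$, and so
$\langle b_{n-j}^2\rangle\ll(n-j+1)^{-3/4}$. Moreover, Lemmas \ref{parseval} and
\ref{meansquare} give
\[
\Big\langle\sum_{j>\kappa}(j-\kappa)b_j^2\Big\rangle
\leq\kappa\sum_{j\leq\kappa}\langle b_j^2\rangle\ll g^{5/4}.
\]
Since $n-\kappa\asymp g$, another application of Cauchy--Schwarz yields
\[
\Big\langle\sum_{\kappa+h<j\leq n}|b_jb_{n-j}|\Big\rangle^2
\ll g^{5/4}\sum_{\kappa<j\leq n}\frac{(n-j+1)^{-3/4}}{j-\kappa}
\ll g^{1/2}\log g.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{elliptic}}

Write $\ell(u)=\mathcal{L}_\infty(u/\sqrt q)=\sum_j\ell_ju^j$ and
$\ell(u)F_P(u)=\sum_{k=0}^me_ku^k$. The $\ell_j$ decay exponentially and
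$\ell(1)\neq0$. If $\epsilon=-1$, then $e_{m-k}=-e_k$ by (a). Thus $F_P(1)=0$ and
$-\ell(1)F_P'(1)=\sum_{k\leq m/2}(m-2k)e_k$, which means that
\[
L'\big(E\otimes\chi_P,\tfrac12\big)=(\log q)\sum_{n\leq m/2}w_nc_n,
\]
where the weights
\[
w_n=\frac1{\ell(1)}\sum_{j\geq0}\ell_j\max\{m-2n-2j,0\}=4g-2n+O(1)
\]
do not depend on $P$. The formula for $\epsilon$ now gives
\begin{equation}\label{reduction}
\Big\langle\epsilon^-L'\big(E\otimes\chi_P,\tfrac12\big)\Big\rangle
=\frac{\log q}2\big(T(1)-\epsilon_{2g+1}\epsilon(E)T(M)\big),
\end{equation}
with $T(N)=\sum_{n\leq m/2}w_n\langle\chi_P(N)c_n\rangle$.

Let $N\in\{1,M\}$ and $h=\log_qg$. There are $O(h)$ terms with $n>2g-6h$, and each
has $w_n\ll h$. By Proposition \ref{middle} they contribute
$O(g^{1/4}(\log g)^3)$ to $T(N)$. For $n\leq2g-6h$, Lemma \ref{weil} and the
divisor bound $\sum_{f\in\mathcal{M}_n}|\lambda(f)|\leq(n+1)q^n$ give
\[
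\langle\chi_P(N)c_n\rangle=\delta_N(n)+O\big(g^2q^{n/2-g}\big).
\]
These errors contribute $O(g^3q^{-3h})=O(1)$ in total. By \eqref{delta} we
conclude that
\[
T(N)=4g\,\mathcal{A}_E(N;1)L(\Sym^2E,1)+O\big(g^{1/4}(\log g)^3\big).
\]
Inserting this in \eqref{reduction} completes the proof.\qed

\section{Checking the coefficients}

We end by comparing the diagonal \eqref{diagonal} with the conjecture of Andrade,
Jung and Shamesaldeen \cite{AJS}. This is not needed for the proofs. Written in
the variables $x=q^{-z_1}$ and $y=q^{-z_2}$, where $z_1,z_2$ are the shifts, their
arithmetic factor is $1/\zeta_q(2+2z_1+2z_2)=1-x^2y^2/q$. The predicted second
moment is then the limit of $R_g-R_{g-2}/q$ as $x,y\to1$, where
\[
R_k=\sum_{a,b\in\{\pm1\}}
\frac{(x^ay^b)^{-k}}{(1-x^{2a})(1-y^{2b})(1-x^ay^b)}.
\]
We have $R_{-1}=0$ and
\[
R_k-R_{k-1}=\frac{x^{-k}-x^{k+2}}{1-x^2}\cdot\frac{y^{-k}-y^{k+2}}{1-y^2}
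\longrightarrow(k+1)^2.
\]
The prediction is therefore $\sum_{j=1}^{g+1}j^2-q^{-1}\sum_{j=1}^{g-1}j^2$, which
agrees with \eqref{diagonal} in all four coefficients. In particular, the
conjectured coefficient of $g$ is correct if and only if the terms with
$d_1\neq d_2$ in Section \ref{proofmain} sum to $o(g)$. We have shown only that
their sum is $O(g)$.

\end{document}
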